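# A SHORT PROOF OF THE CURVE CROSSING CRITERION FOR REFLECTED RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Doney and Maller characterized the random walks $S_n$ whose reflection $R_n=\max_{0\le j\le n}S_j-S_n$ almost surely crosses every curve $rn^\kappa$. We give a short, self-contained proof of their theorem. The original argument goes through integral tests for the growth of $S_n$. Ours compares the two crossing probabilities directly, by splitting the path at the last time from which a large fall begins. We also shorten the proof of their companion theorem on expected passage times.

**1. Introduction and preliminary results.** Consider a random walk $S_n=X_1+\cdots+X_n$, $S_0=0$, whose steps are independent copies of a real random variable $X$. Its distance below its running maximum is

$$R_n=\max_{0\le j\le n}(S_j-S_n),\qquad n=0,1,2,\ldots. \tag{1.1}$$

Doney and Maller [3] determined when $R_n$ crosses all the boundaries $rn^\kappa$, $r>0$, almost surely (a.s.), and Savov [10] treated the same problem for Lévy processes. There are two evident reasons why such crossings might occur: single steps may be very negative, or the walk itself may go very low. The substance of the theorem is that there is no other reason.

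The proof of this in [3] has three main ingredients. Walks drifting to $+\infty$ are cut into excursions and handled with moment theorems for ladder epochs and stopped sums. The remaining walks are sorted by analytic criteria for $\liminf S_n/n^\kappa=-\infty$, including those of Kesten and Maller [8] and Doney and Maller [2]. In the hardest case, where $EX=0$ and $1/2<\kappa<1$, a long truncation argument ([3], Lemma 3.4) bounds $R_n$ in terms of the integral test of [2].

We need none of these ingredients. The proof of Theorem 2.1 below uses only the Borel–Cantelli lemmas, the strong law of large numbers, the strong Markov property and elementary facts about expectations.

As in [3], we assume that $P(X<0)>0$ and $P(X>0)>0$. We write $x^+=\max(x,0)$ and $x^-=(-x)^+$, and set $\min\emptyset=\infty$. From (1.1),

$$R_n=(R_{n-1}-X_n)^+\qquad\text{and}\qquad \max(X_n^-,-S_n)\le R_n\le\sum_{i=1}^nX_i^- . \tag{1.2}$$

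For $\kappa,r>0$, the series $\sum_nP(X^->rn^\kappa)$ converges exactly when $E(X^-)^{1/\kappa}<\infty$. So the Borel–Cantelli lemmas give, a.s.,

$$\limsup_{n\to\infty}\frac{X_n^-}{n^\kappa}=\begin{cases}0,&E(X^-)^{1/\kappa}<\infty,\\ \infty,&E(X^-)^{1/\kappa}=\infty.\end{cases} \tag{1.3}$$

Our main tool is the following inequality, which requires no moments.

PROPOSITION 1.1. *For all $\kappa,a,c>0$,*

$$P\big(R_n>(a+c)n^\kappa\text{ for some }n\ge1\big)\,\inf_{j\ge0}P(S_j\le aj^\kappa)\le P\big(S_n<-cn^\kappa\text{ for some }n\ge1\big).$$

REMARK. The idea is that a large fall takes the walk far below zero unless it starts high, and the starting height is independent of the fall. The decomposition that makes this precise is the classical one behind the Feller–Chung lemma (see [1], Section 3.3), a relative of Ottaviani's inequality.

**2. Passage times above power law boundaries.** For $\kappa>0$, $r>0$, and also for $\kappa=0$, $r\ge0$, put

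$$\tau_\kappa(r)=\min\{n\ge1:R_n>rn^\kappa\}.$$

The main result of [3], numbered as it is there, is the following.

THEOREM 2.1 (Doney and Maller). (a) *For each $r\ge0$ there is a $\lambda>0$ with $Ee^{\lambda\tau_0(r)}<\infty$. In particular, $\tau_0(r)<\infty$ a.s.*

(b) *Let $\kappa>0$. In order that $\tau_\kappa(r)<\infty$ a.s. for every $r>0$, it is necessary and sufficient that:*

(i) *when $\kappa>1$,*

$$E(X^-)^{1/\kappa}=\infty; \tag{2.1}$$

(ii) *when $0<\kappa\le1$,*

$$E(X^-)^{1/\kappa}=\infty\qquad\text{or}\qquad\liminf_{n\to\infty}\frac{S_n}{n^\kappa}=-\infty\quad\text{a.s.} \tag{2.2}$$

REMARKS. (i) The passage times $\tau_\kappa(r)$, $r>0$, are all finite exactly on the event $\{\limsup R_n/n^\kappa=\infty\}$. This is a tail event, since altering finitely many steps changes the sequence $R_n$ by a bounded amount. Hence $\limsup R_n/n^\kappa<\infty$ a.s. whenever the condition in (b) fails, which is Corollary 2.1 of [3].

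(ii) The known criteria listed in Proposition 2.1 of [3] translate (2.2) into conditions on the law of $X$. They play no part in our proof.

The second theorem of [3] concerns mean passage times. Its part (a) is the analogue for $R_n$ of a result of Gundy and Siegmund [5] on $|S_n|$.

THEOREM 2.2 (Doney and Maller). (a) *If $EX=0$ and $\sigma^2=EX^2<\infty$, then $E\tau_{1/2}(\sigma r)<\infty$ if and only if $r<1$.*

(b) *If $E|X|<\infty$ and $\mu=-EX>0$, then $E\tau_1(r)<\infty$ for $r<\mu$, while $P(\tau_1(r)=\infty)>0$ for $r>\mu$.*

(c) *If, in (b), also $E(X^+)^2<\infty$, then $E\tau_1(\mu)=\infty$.*

CONCLUDING REMARKS. In Theorem 2.1, our arguments for part (a), for sufficiency and for $\kappa\ge1$ are essentially those of [3]. The simplification is in necessity for $\kappa<1$, where only the sign of $EX$ has to be considered. Besides Proposition 1.1, we use two familiar devices: an exponential bound after truncation, as in Fuk and Nagaev [4], and a restart at a first passage time, as in Hoffmann-Jørgensen's inequality [6].

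In Theorem 2.2, the new step is (3.4), which replaces the occupation time analysis behind formula (3.25) of [3]. The rest of that proof stays close to [3].

**3. Proofs.**

PROOF OF PROPOSITION 1.1. Put $r=a+c$ and fix $N\ge1$. Say that $j$ *starts a fall* if

$$S_j-S_n>rn^\kappa\qquad\text{for some }n\text{ with }j<n\le N.$$

For $0\le j<N$, let $G_j$ be the event that $j$ is the largest index that starts a fall. The $G_j$ are disjoint, and by (1.1) their union is $\{\tau_\kappa(r)\le N\}$. Each $G_j$ is determined by $X_{j+1},\ldots,X_N$, and so is independent of $S_j$.

On $G_j\cap\{S_j\le aj^\kappa\}$ there is an $n>j$ with $S_n<aj^\kappa-rn^\kappa\le-cn^\kappa$. Therefore

$$\begin{aligned}P(S_n<-cn^\kappa\text{ for some }n\ge1)&\ge\sum_{j=0}^{N-1}P(G_j)P(S_j\le aj^\kappa)\\&\ge P(\tau_\kappa(r)\le N)\inf_{j\ge0}P(S_j\le aj^\kappa).\end{aligned}$$

Let $N\to\infty$. $\square$

PROOF OF THEOREM 2.1. (a) Since $P(X<0)>0$, we can choose $k$ with $q=P(S_k<-r)>0$. We have $R_{jk}\ge S_{(j-1)k}-S_{jk}$, and these lower bounds are independent copies of $-S_k$. So $P(\tau_0(r)>nk)\le(1-q)^n$ for all $n$, which gives (a).

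(b) Sufficiency is immediate from (1.3) and the lower bound in (1.2).

For necessity, put $p=1/\kappa$ and suppose that the stated condition fails. Then $E(X^-)^p<\infty$. It is enough to show that $\sup_{n\ge1}R_n/n^\kappa<\infty$ with positive probability, since then $P(\tau_\kappa(r)=\infty)>0$ for some $r$. When $\kappa<1$ we have $EX^-<\infty$, so $EX$ exists in $(-\infty,\infty]$. Thus the following three cases are exhaustive.

*Case 1: $\kappa\ge1$.* Here $x\mapsto x^p$ is subadditive on $[0,\infty)$. By (1.2) and the strong law,

$$R_n^p\le\sum_{i=1}^n(X_i^-)^p=O(n)\qquad\text{a.s.}$$

*Case 2: $\kappa<1$ and $0<EX\le\infty$.* For given $n$, set

$$b=n^\kappa,\qquad \theta=(p-1)\frac{\log(1+b)}{b},\qquad Y_i=\min(-X_i,b).$$

By concavity of the logarithm, $e^{\theta y}\le(1+y)^{p-1}$ for $0\le y\le b$. Hence

$$\frac{e^{\theta Y_1}-1}{\theta}\le Y_1^+e^{\theta Y_1^+}\le(1+X_1^-)^p.$$

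The right side is integrable and does not depend on $n$. As $n\to\infty$ we have $\theta\to0$, and the left side tends to $-X_1$, whose mean is negative. By Fatou's lemma, therefore, $Ee^{\theta Y_1}\le1$ for all large $n$.

Take $K=3/(1-\kappa)$, and note that $e^{\theta b}\ge b^{p-1}=n^{1-\kappa}$. For large $n$, (1.1) and Markov's inequality give

$$P\Big(R_n>Kb,\ \max_{i\le n}X_i^-\le b\Big)\le\sum_{j=0}^{n-1}P(Y_{j+1}+\cdots+Y_n>Kb)\le ne^{-K\theta b}\le n^{-2}.$$

By (1.3), $\max_{i\le n}X_i^-\le n^\kappa$ for all large $n$, a.s. So the Borel–Cantelli lemma shows that $R_n\le Kn^\kappa$ for all large $n$, a.s.

*Case 3: $\kappa<1$ and $EX\le0$.* Since (2.2) fails, $\inf_{n\ge1}S_n/n^\kappa>-\infty$ with positive probability. So there is a $c>0$ for which

$$T=\min\{n\ge1:S_n<-cn^\kappa\}\qquad\text{satisfies}\qquad\delta=P(T=\infty)>0.$$

Let $M_n=\max_{0\le j\le n}(-S_j)$, and note that $EM_n\le nEX^-<\infty$. For $j<T$ we have $-S_j\le cj^\kappa$, and at time $T$ the walk falls by at most $X_T^-$. Thus

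$$M_n\le cn^\kappa+\max_{i\le n}X_i^-+\mathbf 1_{\{T\le n\}}\max_{0\le j\le n}(S_T-S_{T+j}). \tag{3.1}$$

By Jensen's inequality, the middle term has mean at most $(nE(X^-)^p)^{1/p}=\|X^-\|_p\,n^\kappa$. By the strong Markov property, the last term has mean $P(T\le n)EM_n\le(1-\delta)EM_n$. Taking expectations in (3.1) and rearranging, we get

$$EM_n\le Cn^\kappa,\qquad\text{where }C=(c+\|X^-\|_p)/\delta.$$

Because $ES_n\le0$, this bound also controls the positive part of the walk:

$$ES_n^+\le ES_n^-\le EM_n\le Cn^\kappa.$$

Choose $a>C/\delta$. Markov's inequality gives $P(S_j\le aj^\kappa)\ge1-C/a>1-\delta$ for $j\ge1$, and for $j=0$ the probability is 1. Now Proposition 1.1 yields

$$P(\tau_\kappa(a+c)<\infty)\le\frac{P(T<\infty)}{1-C/a}=\frac{1-\delta}{1-C/a}<1.$$

This settles the last case. $\square$

PROOF OF THEOREM 2.2. (a) Write $\tau=\tau_{1/2}(\sigma r)$ and $\nu=\min(\tau,m)$, for an integer $m\ge1$. Let $U_n=(X_n-R_{n-1})^+$, so that $0\le U_n\le|X_n|$. By (1.2),

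$$R_n=R_{n-1}-X_n+U_n,\qquad R_n^2=(R_{n-1}-X_n)^2-U_n^2.$$

Sum the increments over $n\le\nu$. Since $X_n$ is independent of $(R_{n-1},\mathbf 1_{\{\nu\ge n\}})$, we obtain

$$ER_\nu=E\sum_{n\le\nu}U_n,\qquad ER_\nu^2=\sigma^2E\nu-E\sum_{n\le\nu}U_n^2. \tag{3.2}$$

If $E\tau<\infty$, then the definition of $\tau$, together with (3.2) and Fatou's lemma as $m\to\infty$, gives $\sigma^2r^2E\tau<ER_\tau^2\le\sigma^2E\tau$. So $r<1$.

Conversely, let $r<1$. Put $V_n=|X_n|\mathbf 1_{\{|X_n|>K\}}$ and $\varepsilon=(EV_1^2)^{1/2}$, with $K$ so large that

$$\sqrt{\sigma^2-\varepsilon^2}>\sigma r+\varepsilon. \tag{3.3}$$

Then $U_n^2\le KU_n+V_n^2$, and $E\sum_{n\le\nu}V_n^2=\varepsilon^2E\nu$ by Wald's identity. The two equations in (3.2) therefore combine to give

$$(\sigma^2-\varepsilon^2)E\nu\le ER_\nu^2+KER_\nu\le E(R_\nu+K)^2. \tag{3.4}$$

On the other hand, $R_\nu\le R_{\nu-1}+|X_\nu|\le\sigma r\sqrt\nu+K+V_\nu$, and $EV_\nu^2\le\varepsilon^2E\nu$. By (3.4) and Minkowski's inequality,

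$$\sqrt{\sigma^2-\varepsilon^2}\,\sqrt{E\nu}\le(\sigma r+\varepsilon)\sqrt{E\nu}+2K.$$

In view of (3.3), $E\nu$ is bounded as $m\to\infty$. So $E\tau<\infty$.

(b) For $r<\mu$, choose $K>0$ with $\mu'=E\min(-X,K)>r$, and let $\nu=\min(\tau_1(r),m)$. By (1.2),

$$\sum_{i\le\nu}\min(-X_i,K)\le R_{\nu-1}+K\le r\nu+K.$$

Wald's identity gives $(\mu'-r)E\nu\le K$ for every $m$, so $E\tau_1(r)<\infty$.

For $r\ge\mu$ and integers $N\ge1$, let $T_N=\min\{n\ge1:R_n>r(n+N)\}$. If the first $N$ steps are nonnegative, then $R_1=\cdots=R_N=0$. Restarting at time $N$, we find that

$$P(\tau_1(r)>n)\ge P(X\ge0)^NP(T_N>n),\qquad n\ge0. \tag{3.5}$$

The strong law gives $R_n/n\to\mu$ a.s. So if $r>\mu$, then $\sup_n(R_n-rn)<\infty$ a.s., and $P(T_N=\infty)>0$ for large $N$. By (3.5), $P(\tau_1(r)=\infty)>0$.

(c) Take $r=\mu$ and let $S^*=\sup_{n\ge0}S_n$. A theorem of Kiefer and Wolfowitz [9] (see also [7]) states that $ES^*<\infty$ whenever $-\infty<EX<0$ and $E(X^+)^2<\infty$. Choose $N$ with $\mu N\ge ES^*$. If $ET_N$ were finite, Wald's identity would give

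$$\mu(ET_N+N)<ER_{T_N}\le ES^*-ES_{T_N}\le\mu N+\mu ET_N,$$

which is impossible. So $ET_N=\infty$, and summing (3.5) over $n$ gives $E\tau_1(\mu)=\infty$. $\square$

## REFERENCES

[1] CHOW, Y. S. and TEICHER, H. (1997). *Probability Theory: Independence, Interchangeability, Martingales*, 3rd ed. Springer, New York.

[2] DONEY, R. A. and MALLER, R. A. (2005). Passage times of random walks and Lévy processes across power law boundaries. *Probab. Theory Related Fields* **133** 57–70.

[3] DONEY, R. and MALLER, R. (2007). Curve crossing for random walks reflected at their maximum. *Ann. Probab.* **35** 1351–1373. arXiv:0708.1676.

[4] FUK, D. KH. and NAGAEV, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

[5] GUNDY, R. F. and SIEGMUND, D. (1967). On a stopping rule and the central limit theorem. *Ann. Math. Statist.* **38** 1915–1917.

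[6] HOFFMANN-JØRGENSEN, J. (1974). Sums of independent Banach space valued random variables. *Studia Math.* **52** 159–186.

[7] JANSON, S. (1986). Moments for first-passage and last-exit times, the minimum, and related quantities for random walks with positive drift. *Adv. in Appl. Probab.* **18** 865–879.

[8] KESTEN, H. and MALLER, R. A. (1998). Random walks crossing power law boundaries. *Studia Sci. Math. Hungar.* **34** 219–252.

[9] KIEFER, J. and WOLFOWITZ, J. (1956). On the characteristics of the general queueing process, with applications to random walk. *Ann. Math. Statist.* **27** 147–161.

[10] SAVOV, M. (2008). Curve crossing for the reflected Lévy process at zero and infinity. *Electron. J. Probab.* **13** 157–172.
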